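\documentclass[reqno,a4paper]{amsart}
\usepackage{amssymb,a4wide}
\usepackage[authoryear]{natbib}
\setcitestyle{citesep={;},open={(},close={)},aysep={}}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{coro}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\renewcommand{\P}{\mathbb P}
\newcommand{\E}{\mathbb E}
\newcommand{\cA}{\mathcal A}
\newcommand{\ee}{\mathrm e}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\defeq}{\mathrel{\mathop:}=}
\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}

\begin{document}
\title[Monotonicity of the mutation rates on the ancestral line]{A short proof of the monotonicity of the mutation rates on the ancestral line}
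\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent\emph{keywords:} Moran model, ancestral line, substitution rates, Fearnhead's recursion, minimum principle

\bigskip

\section{Abstract}
Selection changes the rates at which an ancestral line mutates. Baake, Cordero, and Di Gaspero computed these rates in the two-type Moran model. In the diffusion limit, they also determined the derivatives with respect to the selection strength, and showed that the beneficial rate increases and the deleterious rate decreases.

We give a short proof of this result. It rests on one observation: differentiating with respect to the selection strength has the same effect on Fearnhead's recursion as shifting the index. A minimum principle then yields both the derivatives and their signs. The formulae for the rates are derived from the model along the way. By a separate argument, we also prove the monotonicity in finite populations, where it had been observed numerically.

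\section{Introduction}
\emph{Substitutions} are the mutations that occur on the line of ancestors of a population, and they are what a comparison of species reveals. Under selection, the individuals on this line are not typical, so substitution rates differ from mutation rates. For the two-type Wright--Fisher diffusion, they were determined by \citet{Fearnhead} and \citet{Taylor}. The answer involves a sequence $(\alpha_n)$ defined by a three-term recursion, now named after Fearnhead. \citet{Lenz} identified the $\alpha_n$ as the tail probabilities of the number of lines in the \emph{pruned lookdown ancestral selection graph} (pLD-ASG), and \citet{Cordero} carried this graph over to finite populations.

On this basis, \citet{BCD} proved two theorems (we use the numbering of the arXiv version). Their Theorem~5.1 gives the mutation fluxes and rates on the ancestral line of the Moran model. Their Theorem~7.4, which is our main concern, gives the derivatives of the limiting rates with respect to the selection strength $\sigma$, together with their signs. The heart of the latter is the statement
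\begin{equation}\label{eq:heart}
\alpha_n'=\alpha_{n-1}-K\alpha_n>0,\qquad n\geq1,
\end{equation}
with $K$ independent of $n$. They reach it in four steps. First, a second ancestral process, the killed ASG, provides a recursion for the moments $\beta_n$ of Wright's distribution (their Appendix~A). This is used to express the $\alpha_n$ through the $\beta_n$ (Lemma~7.5). That expression is then differentiated (Lemma~7.6). Finally, the sign is obtained from a coupling of two line-counting processes (Proposition~7.1). The relation between the two sequences has since been generalised and explained probabilistically by \citet{BCDW}, and Fearnhead's recursion can also be solved explicitly \citep{CM}.

Our point is that none of this is needed, because \eqref{eq:heart} can be read off Fearnhead's recursion. Write the recursion as $R_\sigma\alpha=0$. The operator $R_\sigma$ maps both the derivative $(\alpha'_n)$ and the shifted sequence $(\alpha_{n-1})$ to the positive sequence $(\alpha_{n-1}-\alpha_n)$. So the two differ by a multiple of $\alpha$, and the derivative is positive. Both conclusions, and differentiability itself, follow from the elementary minimum principle that also shows $\alpha$ to be well defined. What remains is a telescoping sum. This last step is taken from \citet{BCD}; we carry it out once for both rates.

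We set up the model in Section~\ref{sec:model}. In Section~\ref{sec:asg}, we describe the pLD-ASG by four rules for rewriting a word, which makes its basic property quick to verify. Section~\ref{sec:type} proves the flux theorem. The case distinction there is that of \citet{BCD}, but the Markov property of the joint process of types and labels (their Appendix~B) is not required. Section~\ref{sec:main} contains the proof of the main theorem; a reader who knows the formulae for the rates needs only this subsection and Lemma~\ref{lem:min}. Section~\ref{sec:finite} is a supplement on finite populations, where \citet{BCD} report numerical evidence for monotonicity and we know of no earlier proof. We use no result from the papers cited above without proving it.

\section{The Model}\label{sec:model}
Write $[N]=\{1,\dots,N\}$ and $[N]_0=[N]\cup\{0\}$. Each of the \emph{lines} $i\in[N]$ carries one individual, which has type $0$ (\emph{fit}) or type $1$ (\emph{unfit}). Fix $s\geq0$, $u>0$, and $\nu_0,\nu_1>0$ with $\nu_0+\nu_1=1$, and abbreviate $m_i\defeq Nu\nu_i$. The Moran model is driven by independent Poisson processes of the following \emph{events}.
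\begin{itemize}
\item For $j\neq i$, a \emph{neutral arrow} $j\to i$ occurs at rate $1/N$. It replaces the individual on line $i$ by a child of the individual on line $j$, of the same type as its parent.
\item For $j\neq i$, a \emph{selective arrow} $j\to i$ occurs at rate $s/N$. It acts as a neutral arrow if $j$ is fit, and has no effect otherwise.
\item On each line, a \emph{circle} occurs at rate $u\nu_0$ and a \emph{cross} at rate $u\nu_1$. These mutations set the type to $0$ and $1$, respectively.
\end{itemize}
The types form an irreducible Markov chain on $\{0,1\}^N$. Its stationary law is unique and therefore exchangeable. The number of unfit individuals is a birth-death chain, whose stationary law $\pi$ is given by detailed balance:
\begin{equation}\label{eq:pi}
\frac{(k+1)\pi_{k+1}}{(N-k)\pi_k}=\varrho(k)\defeq\frac{k+m_1}{(1+s)(N-1-k)+m_0},\qquad 0\leq k<N.
\end{equation}
At stationarity, $n$ given lines are thus all unfit with probability
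\[
b_n\defeq\sum_{k=0}^N\pi_k\frac{k^{\underline n}}{N^{\underline n}},\qquad n\in[N]_0,
\]
where $k^{\underline n}=k(k-1)\cdots(k-n+1)$ and $k^{\underline 0}=1$.

\subsection{Diffusion limit}
Here $N\to\infty$ with $Ns\to\sigma\in[0,\infty)$ and $Nu\to\theta\in(0,\infty)$. By \eqref{eq:pi}, $\pi$ is the beta-binomial law with parameters $N$, $m_1$, and $m_0/(1+s)$, reweighted by $(1+s)^{-k}$. Since $(1+s)^{-Ny}\to\ee^{-\sigma y}$ uniformly on $[0,1]$, the law of the unfit proportion converges to Wright's distribution, and
\begin{equation}\label{eq:beta}
b_n\longrightarrow\beta_n\defeq\frac1Z\int_0^1y^{n+\theta\nu_1-1}(1-y)^{\theta\nu_0-1}\ee^{-\sigma y}\dd y,
\end{equation}
where $Z$ is determined by $\beta_0=1$.

\section{The pruned lookdown ancestral selection graph}\label{sec:asg}
\subsection{The finite case}
A \emph{word} is a finite nonempty sequence of lines, called its letters; repetitions are allowed. Given the types, read the word from left to right, and stop at the first fit letter or at the last position, whichever comes first. We say that the word \emph{chooses} the line at which we stop.

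\begin{definition}\label{def:word}
Sample an individual at some time, and start with the word that consists of its line only. Going backward in time, rewrite the word at each event as follows.
\begin{enumerate}
\item \emph{Neutral arrow $j\to i$.} Replace every $i$ by $j$.
\item \emph{Selective arrow $j\to i$.} Replace every $i$ by the two letters $j\,i$.
\item \emph{Cross on $i$.} Delete every $i$ that is not in the last position.
\item \emph{Circle on $i$.} If $i$ occurs, delete everything after its first occurrence.
\end{enumerate}
\end{definition}

The following lemma is the ancestor rule of \citet{Lenz} and \citet[Prop.~4.6]{Cordero}.

\begin{lemma}\label{lem:anc}
At any time before sampling, the word chooses the line of the ancestor of the sampled individual. In particular, the ancestor is unfit if and only if all letters are unfit.
\end{lemma}
\begin{proof}
Use induction over the events, backward in time. Rule (1) puts in each position the predecessor of the individual that was there, and the two have the same type. In rule (2), if $j$ is unfit, the arrow has no effect and the inserted letters are passed over. If $j$ is fit, reading never gets past a $j$, so the rule acts like (1). After a cross on $i$, reading passes over $i$ except in the last position, where the type is irrelevant. After a circle on $i$, reading stops at the first $i$ at the latest; making this the last position has the same effect, whatever the type was before.
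\end{proof}

Label the distinct letters $1,\dots,L$ in the order of their first occurrence, and call the letter in the last position \emph{immune}. These data, the \emph{reduced word}, are the labelled lines and the immune line of the pLD-ASG. Indeed, rule (1) produces its coalescences, rule (2) its branchings and collisions, and rules (3) and (4) its pruning and the relocation of the immune line. Each rule acts on reduced words, which therefore form a finite Markov chain in backward time. Neutral arrows from line $1$ lead from any state to the same state, so this chain converges to a unique stationary law. Under this law, set
\[
w_n\defeq\P(L=n)\quad\text{and}\quad a_n\defeq\P(L>n).
\]

The number $L$ jumps from $n$ to $n+1$ at rate $sn(N-n)/N$. Rules (1) and (3) take it from $n+1$ to $n$ at rate $n(n+1)/N+nu\nu_1$. Rule (4) takes it from any value above $n$ into $[n]$ at rate $nu\nu_0$. Equating the stationary flows out of and into $[n]$ gives
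\begin{equation}\label{eq:balance}
s(N-n)w_n=(n+1+m_1)w_{n+1}+m_0a_n,\qquad n\in[N-1],
\end{equation}
which is the recursion of \citet[Prop.~4.7]{Cordero}. In particular, $w_{n+1}\leq Ns\,w_n/(n+1)$, so that
\begin{equation}\label{eq:bound}
w_{n+1}\leq\frac{(Ns)^n}{n!}\quad\text{and}\quad a_n\leq\ee^{Ns}\frac{(Ns)^n}{n!},\qquad n\geq0.
\end{equation}

\subsection{Diffusion limit}
For $\sigma\geq0$ and a sequence $x=(x_n)_{n\geq0}$, define
\[
(R_\sigma x)_n\defeq\theta\nu_0x_n+(n+1+\theta\nu_1)(x_n-x_{n+1})+\sigma(x_n-x_{n-1}),\qquad n\geq1.
\]
This operator obeys the usual discrete minimum principle. We write $\|x\|\defeq\sup_{n\geq1}|x_n|$.

\begin{lemma}[minimum principle]\label{lem:min}
Let $x_0=0$ and $x_n\to0$. Then $\theta\nu_0\|x\|\leq\|R_\sigma x\|$. If $(R_\sigma x)_n>0$ for all $n\geq1$, then $x_n>0$ for all $n\geq1$.
\end{lemma}
\begin{proof}
If $x_n\leq0$ for some $n\geq1$, then $x$ attains its minimum at some $j\geq1$, and there $(R_\sigma x)_j\leq\theta\nu_0x_j\leq0$. This proves the second claim and, applied to $x$ and $-x$, the first.
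\end{proof}

By \eqref{eq:bound}, the laws $(w_n)$ are tight in the diffusion limit. By \eqref{eq:balance}, the tail probabilities $\alpha=(\alpha_n)_{n\geq0}$ of any limit point solve \emph{Fearnhead's recursion}
\begin{equation}\label{eq:fearnhead}
R_\sigma\alpha=0,\qquad\alpha_0=1,\qquad\alpha_n\to0.
\end{equation}
The solution is unique by Lemma~\ref{lem:min}. Hence $a_n\to\alpha_n$ and $w_n\to\omega_n\defeq\alpha_{n-1}-\alpha_n$, and
\begin{equation}\label{eq:alphabound}
0\leq\alpha_n\leq\ee^\sigma\sigma^n/n!.
\end{equation}
If $\sigma>0$, all $\omega_n$ are positive. Indeed, \eqref{eq:fearnhead} reads $\sigma\omega_n=(n+1+\theta\nu_1)\omega_{n+1}+\theta\nu_0\alpha_n$, and $0\leq\omega_{n+1}\leq\alpha_n$. So $\omega_n=0$ if and only if $\alpha_n=0$. In that case $\alpha_{n-1}=0$ as well, and iterating would give $\alpha_0=0$.

\section{The type process on the ancestral line}\label{sec:type}
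\subsection{The finite case}
Consider a stationary population in a time window $[0,\tau]$, and let the sampling time tend to infinity. In the limit, the types at time $0$, the events in $(0,\tau]$, and the reduced word at time $\tau$ are independent, and the first and the last have their stationary laws. The same is then true for every subwindow, because the types evolve forward and the word evolves backward.

Let $A_t$ be the type of the ancestor and $L_t$ the number of distinct letters at forward time $t$. The process $(L,A)$ is stationary, and Lemma~\ref{lem:anc} gives
\begin{equation}\label{eq:joint}
\P(L_t=n,A_t=1)=w_nb_n,\qquad\P(L_t=n,A_t=0)=w_n(1-b_n).
\end{equation}
Summing over $n$, with $1-b_n=\sum_{j=1}^n(b_{j-1}-b_j)$, we get
\begin{equation}\label{eq:marg}
\P(A_t=1)=\sum_{n=1}^Nw_nb_n,\qquad\P(A_t=0)=\sum_{n=1}^Na_{n-1}(b_{n-1}-b_n).
\end{equation}
For a stationary process $X$, Markov or not, the \emph{flux} and the \emph{rate} from $x$ to $y\neq x$ are
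\[
f_X(x,y)\defeq\lim_{\varepsilon\downarrow0}\frac{\P(X_t=x,X_{t+\varepsilon}=y)}{\varepsilon}\quad\text{and}\quad q_X(x,y)\defeq\frac{f_X(x,y)}{\P(X_t=x)}.
\]

\begin{theorem}[{\citealp[Theorem~5.1]{BCD}}]\label{thm:flux}
For $n\in[N]$ and $k\in[N-n]_0$,
\[
f_{(L,A)}\big((n,1),(n+k,0)\big)=u\nu_0w_{n+k}b_n,\qquad f_{(L,A)}\big((n,0),(n,1)\big)=u\nu_1w_n(b_{n-1}-b_n),
\]
and all other transitions that change $A$ have flux zero. Whenever $w_n>0$,
\[
q_{(L,A)}\big((n,1),(n+k,0)\big)=u\nu_0\frac{w_{n+k}}{w_n},\qquad q_{(L,A)}\big((n,0),(n,1)\big)=u\nu_1\frac{b_{n-1}-b_n}{1-b_n}.
\]
Moreover, with all sums over $n\in[N]$,
\begin{gather*}
f_A(1,0)=u\nu_0\sum a_{n-1}b_n=u\nu_1\sum w_n(b_{n-1}-b_n)=f_A(0,1),\\
q_A(1,0)=u\nu_0\frac{\sum a_{n-1}b_n}{\sum w_nb_n},\qquad q_A(0,1)=u\nu_1\frac{\sum w_n(b_{n-1}-b_n)}{\sum a_{n-1}(b_{n-1}-b_n)}.
\end{gather*}
\end{theorem}
\begin{proof}
The window $(t,t+\varepsilon]$ contains more than one event with probability $O(\varepsilon^2)$. A single event can change $A$ only if it is a mutation on the ancestor's line, which is a letter of the word at time $t+\varepsilon$. The reduced word at that time, the event, and the types at time $t$ are independent.

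If $L_{t+\varepsilon}=n+k$, a circle on a letter leads to $L_t=n$ precisely when that letter has label $n$. Then $A_{t+\varepsilon}=0$, and $A_t=1$ with probability $b_n$. A cross can be on the ancestor's line only if it hits the immune letter, and then $L_t=L_{t+\varepsilon}=n$, say. It changes $A$ precisely when the immune letter is the only fit letter at time $t$, which has probability $b_{n-1}-b_n$.

This gives the fluxes of $(L,A)$, and those of $A$ follow by summation. The latter are equal because
\[
\P(A_t=0,A_{t+\varepsilon}=1)-\P(A_t=1,A_{t+\varepsilon}=0)=\E(A_{t+\varepsilon}-A_t)=0.
\]
Division by \eqref{eq:joint} and \eqref{eq:marg} yields the rates.
\end{proof}

\subsection{Diffusion limit}
The limiting rates are $q_\cA(i,j)\defeq\lim_{N\to\infty}Nq_A(i,j)$. In view of \eqref{eq:bound}, dominated convergence turns Theorem~\ref{thm:flux} into the following formulae of \citet{Fearnhead}.

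\begin{coro}\label{cor:rates}
With all sums over $n\geq1$,
\[
q_\cA(1,0)=\theta\nu_0\frac{\sum\alpha_{n-1}\beta_n}{\sum\omega_n\beta_n},\qquad q_\cA(0,1)=\theta\nu_1\frac{\sum\omega_n(\beta_{n-1}-\beta_n)}{\sum\alpha_{n-1}(\beta_{n-1}-\beta_n)}.
\]
\end{coro}

\section{Parameter dependence}
\subsection{The mutation rates in the diffusion limit}\label{sec:main}
In this subsection, a prime denotes the derivative with respect to $\sigma$ (one-sided at $\sigma=0$), and all sums are over $n\geq1$ unless stated otherwise. We now come to the main theorem.

\begin{theorem}[{\citealp[Theorem~7.4]{BCD}}]\label{thm:main}
For all $\sigma\geq0$,
\begin{align*}
q'_\cA(1,0)&=\frac{\theta\nu_0\beta_1}{\big(\sum\omega_n\beta_n\big)^2}\sum\alpha_n'\beta_n>0,\\
q'_\cA(0,1)&=-\frac{\theta\nu_1(\beta_0-\beta_1)}{\big(\sum\alpha_{n-1}(\beta_{n-1}-\beta_n)\big)^2}\sum\alpha_n'(\beta_{n-1}-\beta_n)<0.
\end{align*}
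\end{theorem}

The factor $\beta_1$ in the first line is printed as $b_1$ in the arXiv version of the original. We need one lemma. For $\sigma>0$, define $\alpha_{-1}$ by requiring that $(R_\sigma\alpha)_n=0$ also holds for $n=0$, that is,
\[
K\defeq\alpha_{-1}\defeq1+\big(\theta\nu_0+(1+\theta\nu_1)\omega_1\big)/\sigma.
\]

\begin{lemma}\label{lem:shift}
Let $\sigma>0$. Then $\alpha_n'=\alpha_{n-1}-K\alpha_n$ for $n\geq0$, and $\alpha_n'>0$ for $n\geq1$.
\end{lemma}
\begin{proof}
Put $\eta_n\defeq\alpha_{n-1}-K\alpha_n$, so that $\eta_0=0$ and $\eta_n\to0$. The only coefficient of $R_\sigma$ that depends on $n$ is $n+1+\theta\nu_1$. Therefore
\[
(R_\sigma\eta)_n=(R_\sigma\alpha)_{n-1}+(\alpha_{n-1}-\alpha_n)-K(R_\sigma\alpha)_n=\omega_n>0,\qquad n\geq1,
\]
and Lemma~\ref{lem:min} gives $\eta_n>0$ for $n\geq1$. Next, $(R_{\sigma+h}x)_n=(R_\sigma x)_n+h(x_n-x_{n-1})$, so
\[
\big(R_{\sigma+h}(\alpha+h\eta)\big)_n=-h\omega_n+h\omega_n+h^2(\eta_n-\eta_{n-1})=h^2(\eta_n-\eta_{n-1}).
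\]
Since $R_{\sigma+h}$ annihilates $\alpha(\sigma+h)$, Lemma~\ref{lem:min} gives $\theta\nu_0\|\alpha(\sigma+h)-\alpha(\sigma)-h\eta\|\leq2h^2\|\eta\|$. Hence $\alpha'$ exists and equals $\eta$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
For $n\geq1$, let $c_n$ be either $Z\beta_n$ or $Z(\beta_{n-1}-\beta_n)$. In both cases, \eqref{eq:beta} shows that $0<c_n\leq c_1$ and $c_n'=-c_{n+1}$. Put $S\defeq\sum\alpha_{n-1}c_n$ and $T\defeq\sum\alpha_nc_n$. For $\sigma>0$ and $i\in\{0,1\}$, Lemma~\ref{lem:shift} gives
\[
(\alpha_{n-i}c_n)'=(\alpha_{n-i-1}c_n-\alpha_{n-i}c_{n+1})-K\alpha_{n-i}c_n.
\]
By \eqref{eq:alphabound}, these terms are summable over $n$, locally uniformly in $\sigma$. The bracket telescopes, so $T'=c_1-KT$ and $S'=Kc_1-KS$. Hence
\begin{equation}\label{eq:ratio}
\Big(\frac TS\Big)'=\frac{c_1(S-KT)}{S^2}=\frac{c_1}{S^2}\sum\alpha_n'c_n>0.
\end{equation}
As $\sigma\downarrow0$, \eqref{eq:alphabound} gives $\alpha_1=O(\sigma)$ and $\sum_{n\geq2}\alpha_n=O(\sigma^2)$. So $T/S=\alpha_1+O(\sigma^2)$, and $(R_\sigma\alpha)_1=0$ yields $\alpha_1=\sigma/(2+\theta)+O(\sigma^2)$. At $\sigma=0$, the first and the third expression in \eqref{eq:ratio} thus both equal $1/(2+\theta)>0$.

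By Corollary~\ref{cor:rates}, $q_\cA(1,0)=\theta\nu_0/(1-T/S)$ for the first choice of $(c_n)$, and $q_\cA(0,1)=\theta\nu_1(1-T/S)$ for the second. Both claims now follow from \eqref{eq:ratio}, in which $Z$ cancels.
\end{proof}

\subsection{The mutation rates in the finite case}\label{sec:finite}
For finite $N$, the factor $N-n$ in \eqref{eq:balance} spoils the agreement between shift and derivative. The signs in Theorem~\ref{thm:main} nevertheless persist. From now on, a prime denotes the derivative with respect to $s$, with $N$, $u$, $\nu_0$, and $\nu_1$ fixed.

\begin{prop}\label{prop:finite}
For all $N\geq2$ and $s\geq0$, we have $q_A'(1,0)>0$ and $q_A'(0,1)<0$.
\end{prop}

We first write the reciprocals of both rates as averages under a common law. Let $M\defeq N-1$. For $k,n\in[M]_0$, put $h_n(k)\defeq k^{\underline n}/M^{\underline n}$, which is nonincreasing in $n$, and
\begin{equation}\label{eq:v}
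v_0(k)\defeq\sum_{n=0}^Ma_nh_n(k),\qquad v_1(k)\defeq\sum_{n=0}^Mw_{n+1}h_n(k)=1-\sum_{n=1}^Ma_n\big(h_{n-1}(k)-h_n(k)\big).
\end{equation}
Up to a factor $N$, these are the probabilities that a given fit or unfit individual is the ancestor when $k$ of the others are unfit; compare \citet{Kluth} and \citet{BCD}. We will not need this interpretation. The definition of $b_n$ and \eqref{eq:pi} give
\[
b_n-b_{n+1}=\sum_{k=0}^M\frac{N-k}N\pi_kh_n(k),\qquad b_{n+1}=\sum_{k=0}^M\frac{N-k}N\pi_k\varrho(k)h_n(k).
\]
Let $\mu$ be the law on $[M]_0$ with $\mu(k)$ proportional to $(N-k)\pi_kv_1(k)$, and let $\chi\defeq v_0/v_1$. By \eqref{eq:marg} and Theorem~\ref{thm:flux}, including the equality of the two fluxes,
\begin{equation}\label{eq:averages}
\frac{u\nu_1}{q_A(1,0)}=\frac{u\nu_1\P(A_t=1)}{f_A(0,1)}=\E_\mu(\varrho),\qquad\frac{u\nu_1}{q_A(0,1)}=\frac{u\nu_1\P(A_t=0)}{f_A(0,1)}=\E_\mu(\chi).
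\end{equation}
The next two lemmas describe how $\chi$ and $\mu$ vary. We use Chebyshev's association inequality: two nonincreasing functions of a real random variable with finite range have nonnegative covariance.

\begin{lemma}\label{lem:chi}
The functions $v_0$ and $v_1$ are positive and smooth in $s\geq0$, with $v_1'\leq0$. The function $\chi$ is nonincreasing in $k$, with $\chi'\geq0$ and $\chi'(0)>0$.
\end{lemma}
\begin{proof}
In the spirit of \citet{Fearnhead}, we solve the recursion by a continued fraction. Let
\[
r_N\defeq0,\qquad r_n\defeq\frac{s(N-n)}{m_0+(n+1+m_1)/(1+r_{n+1})},\quad n\in[M].
\]
Downward induction shows that $r_n'>0$ and $r_n\geq r_{n+1}$ for $n\in[M]$. With \eqref{eq:balance} and $a_n=w_{n+1}+a_{n+1}$, it also shows that $a_n=r_nw_n$ for $n\in[N]$. So $a_n=\prod_{i=1}^nr_i/(1+r_i)$ is smooth with $a_n'\geq0$, and $w_1=1/(1+r_1)>0$. Now \eqref{eq:v} gives $v_0\geq v_1\geq w_1$ and $v_0'\geq0\geq v_1'$, whence $\chi'\geq0$. At $k=0$, we have $\chi(0)=1+r_1$, so $\chi'(0)>0$.

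For $k<M$, give $n\in[M]_0$ a probability proportional to $w_{n+1}h_n(k+1)$. Then $\chi(k+1)$ is the mean of $1+r_{n+1}$. Since $h_n(k)=(1-\frac n{k+1})h_n(k+1)$, the mean after reweighting by $1-\frac n{k+1}$ is $\chi(k)$. Both functions of $n$ are nonincreasing, so $\chi(k)\geq\chi(k+1)$.
\end{proof}

\begin{lemma}\label{lem:mu}
The ratio $\mu'(k)/\mu(k)$ is nonincreasing in $k$.
\end{lemma}
\begin{proof}
We start with a first-order equation for $v_1$; see \citet{Taylor} and \citet{CM} for related differential equations. For $j,n\in[M]$, the four expressions
\[
\frac{h_{n-1}(j-1)}{N-n},\qquad\frac{h_n(j)-h_n(j-1)}n,\qquad\frac{h_n(j)}j,\qquad\frac{h_{n-1}(j-1)-h_n(j-1)}{N-j}
\]
all equal $(j-1)^{\underline{n-1}}/M^{\underline n}$. Multiply \eqref{eq:balance} by this number and sum over $n\in[M]$. As $h_M(j-1)=0$, we obtain
\[
s\,v_1(j-1)=v_1(j)-v_1(j-1)+(1+m_1)\frac{v_1(j)-w_1}j+m_0\frac{1-v_1(j-1)}{N-j}.
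\]
With $G_j\defeq m_0j/(N-j)-(1+m_1)w_1$ for $j\in[M]_0$, this becomes
\begin{equation}\label{eq:Q}
Q_j\defeq\Big(1+s+\frac{m_0}{N-j}\Big)\frac{v_1(j-1)}{v_1(j)}=1+\frac{1+m_1}j+\frac{G_j}{j\,v_1(j)},\qquad j\in[M].
\end{equation}
By \eqref{eq:pi}, $\mu(j-1)/\mu(j)=jQ_j/(j-1+m_1)$, so we have to show that $Q_j'\geq0$.

Let $\ell_j\defeq-v_1'(j)/v_1(j)\geq0$. Since $v_1(0)=w_1$, we have $G_j'=-G_0\ell_0$, and the right-hand side of \eqref{eq:Q} gives
\[
j\,v_1(j)\,Q_j'=G_j\ell_j-G_0\ell_0.
\]
Suppose that $G_j\ell_j<G_0\ell_0$ for some $j\in[M]_0$, and take the smallest such $j$. Then $j\geq1$ and $Q_j'<0$, which forces $\ell_{j-1}>\ell_j$ by the definition of $Q_j$. Moreover, $G_0\ell_0\leq0$ implies $G_j<0$, and clearly $G_{j-1}<G_j$. Hence $G_{j-1}\ell_{j-1}<G_j\ell_j<G_0\ell_0$, contrary to the choice of $j$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:finite}]
For $g\in\{\varrho,\chi\}$, we have $(\E_\mu(g))'=\E_\mu(g')+\Cov_\mu(g,\mu'/\mu)$. By \eqref{eq:pi}, $\varrho$ is increasing in $k$, with $\varrho'\leq0$ and $\varrho'(0)<0$. So Lemma~\ref{lem:mu} and Chebyshev's inequality give $(\E_\mu(\varrho))'<0$. In the same way, Lemmas~\ref{lem:chi} and~\ref{lem:mu} give $(\E_\mu(\chi))'>0$. The claim follows from \eqref{eq:averages}.
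\end{proof}

\end{document}
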